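\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\PI}{{\rm PI}\text{-}{\rm deg}}
\newcommand{\oqmmn}{\oh_q(M_{m,n}(\K))}
\newcommand{\oqgmn}{\oh_q(G_{m,n}(\K))}
\newcommand{\yl}{\oh_q(Y_{\lambda})}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short computation of the PI degree of partition subalgebras,
quantum Schubert varieties and quantum Grassmannians}
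\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Bell, Launois and Rogers for the PI
degree of partition subalgebras, quantum Schubert varieties and quantum
Grassmannians at roots of unity of odd order $\ell$. The passage to a quantum
affine space is justified by comparing three eigenvalues. The kernel modulo
$\ell$ of the resulting skew-symmetric matrix is then found by looking at a
single square of a diagram. No invariant factors have to be computed, and the
theorem that they are powers of $2$ comes out as a corollary. For quantum
Schubert varieties we obtain a formula that holds for every odd $\ell$.
\end{abstract}

\section{Introduction}

The PI degree of a noetherian PI domain is the square root of the dimension of
its division ring of fractions over its centre. For a quantum algebra at a root
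of unity, it bounds the dimensions of the irreducible representations. Bell,
Launois and Rogers \cite{BLR} computed this invariant for three families of
algebras, and the aim of this note is to prove their formulae by an elementary
argument.

Let $\K$ be any field, and let $q\in\K^*$ be a primitive $\ell^{\mathrm{th}}$
root of unity with $\ell\geq 3$ odd. To a partition $\lambda$, with Young
diagram $Y_\lambda$, is attached the partition subalgebra $\yl$ of quantum
matrices. To a quantum Pl\"ucker coordinate $\gamma$ of the quantum Grassmannian
$\oqgmn$ are attached a quantum Schubert variety $\oqgmn_\gamma$ and a partition
$\lambda$. The PI degrees of these algebras are governed by a skew-symmetric
integral matrix $M_\lambda$, and they are expressed through the toric
permutation $\tau_\lambda$, which permutes the rows and columns of $Y_\lambda$.
All these objects are defined below. As in \cite{BLR}, an \emph{odd cycle} is a
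cycle of sign $-1$, that is, a cycle of even length.

\begin{maintheorem}\label{mainA}
If $Y_\lambda$ has $N$ boxes and $\tau_\lambda$ has $r$ odd cycles, then
\[ \PI(\yl)=\ell^{\frac{N-r}{2}}. \]
\end{maintheorem}

The case of square quantum matrices in characteristic $0$ goes back to Jakobsen
and Zhang \cite{JZ}. For quantum Schubert varieties we need one integer for each
odd cycle. Give the entries of the $i^{\mathrm{th}}$ odd cycle alternating signs
$\pm1$, and let $c_i$ be the sum of the signs of those entries that are rows. We
write $\one$ for the vector $(1,\dots,1)^T$.

\begin{maintheorem}\label{mainB}
Let $\lambda$ be the partition of $\gamma$, and let $N$ and $r$ be as above.
Then
\[ \PI(\oqgmn_\gamma)=\ell^{\frac{N-r}{2}}\cdot
   \frac{\ell}{\gcd(\ell,c_1,\dots,c_r)}. \]
In particular, suppose that every prime factor of $\ell$ exceeds the smaller of
the height and the width of $Y_\lambda$, which is at most $\min\{m,n-m\}$. Then
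\[ \PI(\oqgmn_\gamma)=\begin{cases}
 \ell^{\frac{N-r}{2}} & \text{if } \ker(M_\lambda)\subseteq\one^\perp;\\
 \ell^{\frac{N-r}{2}+1} & \text{otherwise.}\end{cases} \]
\end{maintheorem}

For the quantum Grassmannian itself no condition on the prime factors of the odd
integer $\ell$ is needed. Let $\mu_2$ denote the $2$-adic valuation.

\begin{maintheorem}\label{mainC}
For $1\leq m<n$,
\[ \PI(\oqgmn)=\begin{cases}
 \ell^{\frac{m(n-m)}{2}} & \text{if } \mu_2(m)\neq\mu_2(n-m);\\
 \ell^{\frac{m(n-m)-\gcd(m,n)}{2}+1} & \text{otherwise.}\end{cases} \]
\end{maintheorem}

Theorem~\ref{mainA}, the second part of Theorem~\ref{mainB}, and
Theorem~\ref{mainC} are the three main theorems of \cite{BLR}, with two
misprints of the arXiv version corrected. First, their Theorems 2 and 3 are
printed with the hypothesis that the least prime factor of $\ell$ exceeds
$\min\{m,n,2\}$. The argument in \cite[Section 5.4]{BLR} uses the hypothesis
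stated above, and Example~\ref{ex} shows that the printed one is not enough for
Theorem~\ref{mainB}. (The printed hypothesis also admits even $\ell$ when $m=1$;
Remark~\ref{rem} covers this case.) Second, their Theorem 3 has $\mu_2(n)$ in
place of $\mu_2(n-m)$, which would give the exponent $9/2$ for $(m,n)=(3,6)$.

The proof in \cite{BLR} reaches a quantum affine space through Haynal's theory
of higher skew derivations \cite{Hay}. It then shows that the invariant factors
of the matrix of any diagram are powers of $2$, by an induction that starts from
a determinant theorem of Bell, Launois and Lutley \cite{BLL}, and it takes the
rank of the matrix from Bell, Casteels and Launois \cite{BCL12}. Quantum
Schubert varieties require in addition the interlacing inequalities for
invariant factors, and quantum Grassmannians require an eigenvector computation
and a result of \cite{LL}. We use none of these results, and we recover the
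theorem on invariant factors as Corollary~\ref{cor}. Apart from textbook facts,
we quote only the dehomogenisation theorem of Lenagan and Rigal \cite{LR}, which
is also used in \cite{BLR} and is not needed for Theorem~\ref{mainA}. The
results of \cite{BLR} on quantum determinantal rings are not discussed here.

Our argument owes the following to earlier work. The change of variables in
Proposition~\ref{prop-delete} is Cauchon's \cite{Cau}. It was applied to
partition subalgebras in \cite{LLR} for generic $q$, and the proposition is a
case of the results of \cite{Hay}; what differs is the verification of the
relations. The closest predecessor of Proposition~\ref{prop-kernel} is
\cite[Theorem 4.6]{BCL12}. Over $\Q$, our isomorphism is the one found there, up
to a scalar, and the partial sums that we use occur there in an induction along
a pipe. We place these sums on all the edges of the grid at once, which leaves
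only one square to check, and we work directly modulo $\ell$. Versions of this
kernel computation for root systems are in \cite[Chapter 10]{DP} and
\cite{BCL14}. The idea of carrying it out after inverting a few primes goes back
to \cite{DP}, and ranks in characteristics $0$ and $p$ are compared in
\cite[Lemma 4.18]{SZ} to control the invariant factors of a related matrix.
Finally, the sums $c_i$ appear in another form in \cite[Section 5.2]{BLR}.

In Section~\ref{sec-algebras} we define the algebras and replace them by quantum
affine spaces. Section~\ref{sec-diagrams} contains the kernel computation and
the proof of Theorem~\ref{mainA}. Theorems~\ref{mainB} and~\ref{mainC} are
deduced in Section~\ref{sec-schubert}.

\section{Partition subalgebras and quantum Schubert varieties}
\label{sec-algebras}

\subsection{Partition subalgebras and their quantum affine spaces}

The algebra $\oqmmn$ of quantum matrices has generators $X_{i,j}$, for
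$1\leq i\leq m$ and $1\leq j\leq n$. For $(i,j)<(s,t)$ in the lexicographic
order, they satisfy
\begin{equation}\label{rel}
X_{i,j}X_{s,t}=\begin{cases}
qX_{s,t}X_{i,j} & \text{if } i=s \text{ or } j=t;\\
X_{s,t}X_{i,j} & \text{if } i<s,\ j>t;\\
X_{s,t}X_{i,j}+(q-q^{-1})X_{i,t}X_{s,j} & \text{if } i<s,\ j<t.
\end{cases}
\end{equation}
Let $Y_\lambda=\{(i,j)\mid j\leq\lambda_i\}$ be a Young diagram with $N$ boxes
inside this rectangle. The \emph{partition subalgebra} $\yl$ is generated by the
$X_{i,j}$ with $(i,j)\in Y_\lambda$. Like $\oqmmn$, it is an iterated Ore
extension of $\K$ in the lexicographic order. So it is a noetherian domain, and
the relations \eqref{rel} among its generators are defining relations.

For a skew-symmetric matrix $M\in M_N(\Z)$, the \emph{quantum affine space}
$\oh_{q^M}(\K^N)$ has generators $T_1,\dots,T_N$ and relations
$T_aT_b=q^{M[a,b]}T_bT_a$. Let $M_\lambda$ be the matrix indexed by the boxes of
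$Y_\lambda$ with entries
\begin{equation}\label{matrix}
M_\lambda[a,b]=\begin{cases}
1 & \text{if $b$ is directly to the right of, or directly below, $a$;}\\
-1 & \text{if $b$ is directly to the left of, or directly above, $a$;}\\
0 & \text{otherwise.}\end{cases}
\end{equation}
Here ``directly'' means in the same row or column, at any positive distance. The
relations of $\oh_{q^{M_\lambda}}(\K^N)$ are thus \eqref{rel} without the term
$(q-q^{-1})X_{i,t}X_{s,j}$. The torus $H=(\K^*)^m\times(\K^*)^n$ acts on both
algebras, and on their division rings of fractions: the element $(\alpha,\beta)$
multiplies the generator in box $(i,j)$ by $\alpha_i\beta_j$.

\begin{proposition}\label{prop-delete}
There is an $H$-equivariant isomorphism
\[ \Frac\yl\cong\Frac\oh_{q^{M_\lambda}}(\K^N). \]
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $(s,t)$ be the last
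box and put $x=X_{s,t}$. Then $\yl=B[x;\sigma,\delta]$, where $B$ is the
partition subalgebra on the other boxes, and $\sigma$ is given by the element of
$H$ that multiplies row $s$ and column $t$ by $q^{-1}$. Put $F=\Frac\yl$. It is
enough to find an equivariant isomorphism $\Frac B[x;\sigma]\cong F$. Indeed,
the isomorphism given by induction for $\Frac B$ commutes with $\sigma$, and so
it extends to the Ore extensions by $\sigma$.

For each box $(i,j)\neq(s,t)$, write $X_{i,j}=X'_{i,j}+Z_{i,j}$ in $F$, where
\[ Z_{i,j}=\begin{cases} X_{i,t}\,x^{-1}X_{s,j} & \text{if } i<s,\ j<t;\\
   0&\text{otherwise.}\end{cases} \]
In the first case $Z_{i,j}x=qX_{i,t}X_{s,j}$ and
$xZ_{i,j}=q^{-1}X_{i,t}X_{s,j}$, so that $X'_{i,j}$ commutes with $x$ by
\eqref{rel}. Let $e_{i,j}$ be $1$ if $i=s$ or $j=t$, and $0$ otherwise. In all
cases we obtain
\begin{equation}\label{eigen}
x^{-1}X'_{i,j}\,x=q^{e_{i,j}}X'_{i,j},\qquad
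x^{-1}Z_{i,j}\,x=q^{e_{i,j}+2}Z_{i,j}.
\end{equation}

Let $\rho(X)=0$ be one of the defining relations of $B$. Its monomials are
quadratic and all involve the same rows and the same columns. Hence the sum of
the two numbers $e_{i,j}$ has the same value $e$ for each of them. Expand
\[ 0=\rho(X'+Z)=\rho(X')+\rho_1+\rho_2, \]
where $\rho_k$ collects the terms with $k$ factors $Z$. By \eqref{eigen},
conjugation by $x$ multiplies the three summands by $q^e$, $q^{e+2}$ and
$q^{e+4}$. Since $q^4\neq1$, the first eigenvalue differs from the other two.
Therefore $\rho(X')=0$.

Together with \eqref{eigen}, this gives a homomorphism $\phi:B[x;\sigma]\to F$
with $\phi(X_{i,j})=X'_{i,j}$ and $\phi(x)=x$. It is equivariant, because $H$
scales $Z_{i,j}$ and $X_{i,j}$ in the same way. The degree in $x$ extends from
$B[x;\sigma,\delta]$ to $F$, where it still satisfies
$\deg(uv)=\deg u+\deg v$ and $\deg(u+v)\leq\max\{\deg u,\deg v\}$. Each
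$Z_{i,j}$ has negative degree, so $\deg(\phi(b)-b)<0$ for all $b\in B$. Thus
$\phi$ preserves degrees. In particular it is injective, and it extends to
$\Frac B[x;\sigma]$. The image of the extension contains $x$ and the generators
in row $s$ and column $t$. So it contains every $Z_{i,j}$ and every $X_{i,j}$,
and equals $F$.
\end{proof}

\subsection{Quantum Schubert varieties and extended matrices}

Let $m<n$. The \emph{quantum Grassmannian} $\oqgmn$ is the subalgebra of
$\oqmmn$ generated by the $m\times m$ quantum minors, or \emph{quantum Pl\"ucker
coordinates}. These are indexed by their column sets
$\gamma=[\gamma_1<\dots<\gamma_m]$ and are ordered componentwise. The
\emph{quantum Schubert variety} $\oqgmn_\gamma$ is the quotient of $\oqgmn$ by
the ideal generated by all coordinates $\alpha\not\geq\gamma$. The
\emph{partition of $\gamma$} is given by $\lambda_i=n-m-\gamma_i+i$.

\begin{theorem}[{\cite[Theorem 3.1.6 and Corollary 3.1.7]{LR}}]\label{thm-LR}
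Let $L_\gamma$ be the subalgebra of $\oqmmn$ generated by the $X_{i,j}$ with
$j>\gamma_{m+1-i}$ and $j\notin\gamma$, and let $\psi$ be the automorphism of
$L_\gamma$ that multiplies each generator by $q$. Then $\oqgmn_\gamma$ is a
noetherian domain, and its localisation at the powers of the image of $\gamma$
is isomorphic to $L_\gamma[y^{\pm1};\psi]$.
\end{theorem}

Following \cite{BLR}, we call
$M^E=\left(\begin{smallmatrix}M&\one\\-\one^T&0\end{smallmatrix}\right)$ the
\emph{extended matrix} of $M$.

\begin{corollary}\label{cor-schubert}
We have $\Frac\oqgmn_\gamma\cong\Frac\oh_{q^{-M_\lambda^E}}(\K^{N+1})$.
\end{corollary}

\begin{proof}
Row $m+1-i$ contains $\lambda_i$ generators of $L_\gamma$. Delete the columns in
$\gamma$ and rotate the array by a half turn. The generators now fill
$Y_\lambda$ and satisfy \eqref{rel} with $q^{-1}$ in place of $q$, so
$L_\gamma\cong\oh_{q^{-1}}(Y_\lambda)$, as noted in \cite{LLR}. Since $\psi$ is
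given by an element of $H$, the isomorphism of Proposition~\ref{prop-delete}
extends to the Ore extensions by $\psi$. There the new generator satisfies
$T_ay=q^{-1}yT_a$ for all $a$, which accounts for the last row and column of
$-M^E_\lambda$.
\end{proof}

\section{PI degree of the quantum affine space of a diagram}\label{sec-diagrams}

\subsection{The formula of De Concini and Procesi}

A noetherian domain is PI exactly when its division ring of fractions has finite
dimension over its centre, and this dimension is then the square of the PI
degree \cite[Chapter I.13]{BG}. So it remains to treat quantum affine spaces. We
recall the standard proof of the next lemma, in which $\ell$ may also be even.

\begin{lemma}[{\cite[Proposition 7.1]{DP}}]\label{lem-DP}
The PI degree of $\oh_{q^M}(\K^N)$ is $\sqrt h$, where $h$ is the cardinality of
the image of $M$ acting on $(\Z/\ell\Z)^N$.
\end{lemma}

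\begin{proof}
Invert the generators. The Laurent monomials $T^\w$, for $\w\in\Z^N$, form a
basis of the resulting algebra, and $T_aT^\w=q^{(M\w)_a}T^\w T_a$. Hence its
centre $C$ is spanned by the $T^\w$ with $M\w\equiv0\pmod\ell$. These $\w$ form
a subgroup of index $h$, so the algebra is free of rank $h$ over $C$. Inverting
the nonzero elements of $C$ gives a domain of dimension $h$ over its centre
$\Frac C$. This domain is a division ring, and so it is $\Frac\oh_{q^M}(\K^N)$.
\end{proof}

\subsection{The kernel of the matrix of a diagram}

A \emph{diagram} $D$ is a rectangular grid of black and white squares. Let $N$
be the number of white squares. The matrix $M(D)\in M_N(\Z)$ is indexed by the
white squares and is defined by the rule \eqref{matrix}. (The opposite sign
convention gives the same results.)

In each black square, join the opposite sides by two crossing segments. In each
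white square, join the bottom side to the left side, and the right side to the
top side. The segments fit together into \emph{pipes}, which travel upwards and
to the left, and every edge of the grid meets exactly one pipe. Let $a$ be a row
or a column. The pipe that enters the grid at the right or bottom end of $a$
leaves it at the left or top end of some row or column $\tau(a)$. This defines
the \emph{toric permutation} $\tau$ of $D$.

Let $\eta_1,\dots,\eta_r$ be the odd cycles of $\tau$. Choose a function $v_i$
on the set of rows and columns that is alternately $1$ and $-1$ along $\eta_i$
and is zero elsewhere, and put $c_i=\sum_{\text{rows }a}v_i(a)$.

\begin{proposition}\label{prop-kernel}
Let $\Lambda$ be a commutative ring in which $2$ is invertible. The kernel of
$M(D)$ on $\Lambda^N$ has a basis $\w_1,\dots,\w_r$ with $\one^T\w_i=c_i$.
\end{proposition}

\begin{proof}
Write the entries of $\w\in\Lambda^N$ in the white squares, and write $0$ in the
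black ones. We define a function $f_\w$ on the edges of the grid. On a vertical
edge, it is the sum of the entries to its left minus the sum of the entries to
its right, taken in its row. On a horizontal edge, it is the sum of the entries
below it minus the sum of the entries above it, taken in its column. Then
$f=f_\w$ has two properties:
\begin{enumerate}
\item[(a)] $f$ takes opposite values at the two ends of each row and column;
\item[(b)] $f(\text{right})-f(\text{left})=2w_p=f(\text{top})-f(\text{bottom})$
on the four sides of each square $p$.
\end{enumerate}
They characterise $f_\w$, since (b) determines $f$ along each row or column up
to a constant, and (a) fixes the constant.

Let $p$ be a white square, and let $w_L,w_R,w_A,w_B$ be the sums of the entries
directly to the left of, to the right of, above and below $p$. The values of
$f_\w$ around $p$ are as follows.
\begin{center}
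\begin{tikzpicture}[scale=1.2]
\draw (0,0) rectangle (1,1);
\draw[very thick] (0,0.5) arc (90:0:0.5);
\draw[very thick] (0.5,1) arc (180:270:0.5);
\node[left] at (0,0.5) {$w_L-w_R-w_p$};
\node[right] at (1,0.5) {$w_L-w_R+w_p$};
\node[above] at (0.5,1) {$w_B-w_A+w_p$};
\node[below] at (0.5,0) {$w_B-w_A-w_p$};
\end{tikzpicture}
\end{center}
Along each of the two arcs, the values differ by
$\pm(w_R+w_B-w_L-w_A)=\pm(M(D)\w)_p$. Across a black square they do not change,
by (b). Therefore
\[ M(D)\w=0\iff f_\w\text{ is constant along every pipe.} \]

Conversely, let $f$ satisfy (a) and be constant along every pipe. At each square
the two differences in (b) are equal, and at a black square they vanish. So
there is exactly one $\w$ with $f=f_\w$. Record $f$ by its value $v(a)$ on the
pipe entering at $a$. Condition (a) then reads $v(\tau(a))=-v(a)$, and we have
obtained an isomorphism
\[ \ker M(D)\cong\{v\mid v(\tau(a))=-v(a)\text{ for all rows and columns }a\}. \]
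Such a function $v$ vanishes on each cycle of odd length, and is an arbitrary
multiple of $v_i$ on $\eta_i$. So $v_1,\dots,v_r$ is a basis of the right-hand
side; let $\w_1,\dots,\w_r$ correspond to it. Finally, for a row $a$, the value
$v(a)$ of $f_\w$ at the right end of $a$ is the sum of the entries in $a$. Hence
$\one^T\w_i=c_i$.
\end{proof}

\begin{corollary}[{\cite[Section 3.2]{BLR}}]\label{cor}
For every diagram $D$, the nonzero invariant factors of $M(D)$ are powers of
$2$, and $\PI(\oh_{q^{M(D)}}(\K^N))=\ell^{\frac{N-r}{2}}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop-kernel}, $M(D)$ has the same rank $N-r$ over $\Q$ and
modulo every odd prime. So no odd prime divides a nonzero invariant factor. Over
$\Z/\ell\Z$ the kernel has $\ell^r$ elements, so the image has $\ell^{N-r}$
elements, and Lemma~\ref{lem-DP} applies.
\end{proof}

\subsection{PI degree of partition subalgebras}

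Place $Y_\lambda$ in the top left corner of a rectangle and colour the remaining
squares black. This diagram has matrix $M_\lambda$, and $\tau_\lambda$ is by
definition its toric permutation. A row or column that is entirely black is a
fixed point, so the odd cycles do not depend on the rectangle.

\begin{proof}[Proof of Theorem~\ref{mainA}]
Combine Proposition~\ref{prop-delete} and Corollary~\ref{cor}.
\end{proof}

\section{PI degree of quantum Schubert varieties}\label{sec-schubert}

\subsection{The extended matrix of a diagram}

\begin{proposition}\label{prop-ext}
Let $D$ be a diagram and put $g=\gcd(\ell,c_1,\dots,c_r)$. The image of $M(D)^E$
acting on $(\Z/\ell\Z)^{N+1}$ has $\ell^{N-r}(\ell/g)^2$ elements.
\end{proposition}

\begin{proof}
We work over the principal ideal domain $\Lambda=\Z[1/2]$. The kernel of $M(D)$
is a direct summand of $\Lambda^N$. Take a basis of a complement, followed by
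$\w_1,\dots,\w_r$, followed by the last standard basis vector of
$\Lambda^{N+1}$. In this basis the alternating form $M(D)^E$ has matrix
\[ \begin{pmatrix} M_0&0&\mathbf u\\ 0&0&\mathbf c\\
   -\mathbf u^T&-\mathbf c^T&0\end{pmatrix},
   \qquad \mathbf c=(c_1,\dots,c_r)^T. \]
The block $M_0$ has size $N-r$. By Proposition~\ref{prop-kernel} it has full
rank modulo every odd prime, so it is invertible over $\Lambda$. Subtracting
$M_0^{-1}\mathbf u$ from the last basis vector replaces $\mathbf u$ by $0$ and
changes nothing else. Now reduce modulo $\ell$. The image is the product of
$(\Z/\ell\Z)^{N-r}$, the cyclic group generated by $\mathbf c$, and the ideal
generated by the $c_i$. Each of the last two has $\ell/g$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
The first formula follows from Corollary~\ref{cor-schubert}, Lemma~\ref{lem-DP}
and Proposition~\ref{prop-ext}. By Proposition~\ref{prop-kernel} over $\Q$, we
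have $\ker(M_\lambda)\subseteq\one^\perp$ exactly when all the $c_i$ vanish, and
in that case $g=\ell$. Suppose that some $c_i$ is nonzero. The values of $v_i$
add up to $0$, so $c_i$ is both the sum of $v_i$ over the rows and the sum of
$-v_i$ over the columns. Hence $|c_i|$ is at most the height and at most the
width of $Y_\lambda$. Under the hypothesis on $\ell$, it follows that $g=1$.
\end{proof}

The integers $c_i$ can be read off from $\gamma$. Draw $Y_\lambda$ in an
$m\times(n-m)$ rectangle. Its south-east border is a path from the top right
corner to the bottom left corner; number the steps $1,\dots,n$, and give each
row and column the number of its step. The rows are then
$\gamma_1,\dots,\gamma_m$ from top to bottom. The columns are the remaining
numbers $a_1<\dots<a_{n-m}$ from right to left. The pipe entering at $k$ runs
straight to the $k^{\mathrm{th}}$ step, and pipes do not cross inside
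$Y_\lambda$. So they leave in the same order, first along the top and then down
the left side. In one-line notation,
\begin{equation}\label{tau}
\tau_\lambda=[\,a_1\ \dots\ a_{n-m}\ \gamma_1\ \dots\ \gamma_m\,],
\end{equation}
which is a relabelling of the description in \cite[Section 3.3]{BLR}.

\begin{example}\label{ex}
Let $(m,n)=(3,8)$ and $\gamma=[1,3,4]$. Then $\lambda=(5,4,4)$, $N=13$ and
$\tau_\lambda=(1\,2\,5\,8\,4\,7\,3\,6)$. The rows $1,4,3$ all receive the same
sign, so $r=1$ and $c_1=3$. Explicitly, $\ker(M_\lambda)$ is spanned by
\[ \begin{array}{rrrrr} 1&0&0&-1&1\\ 0&1&0&0&\\ 0&0&1&0& \end{array} \]
and is not contained in $\one^\perp$. Nevertheless, for $\ell=3$ the PI degree
is $3^6$ and not $3^7$. So the second part of Theorem~\ref{mainB} does not hold
for all odd $\ell$.
\end{example}

\subsection{PI degree of quantum Grassmannians}

\begin{proof}[Proof of Theorem~\ref{mainC}]
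We have $\oqgmn=\oqgmn_\gamma$ for $\gamma=[1,\dots,m]$. Here $N=m(n-m)$, and
$\tau_\lambda$ is addition of $m$ modulo $n$ by \eqref{tau}. Put $d=\gcd(m,n)$.
The cycles are the $d$ residue classes modulo $d$, each of length $n/d$. This
length is even exactly when the coprime integers $m/d$ and $(n-m)/d$ are both
odd, that is, when $\mu_2(m)=\mu_2(n-m)$.

If $n/d$ is odd, then $r=0$, and the first formula of Theorem~\ref{mainB} gives
$\ell^{N/2}$. If $n/d$ is even, then $r=d$ and $m/d$ is odd, so we may take
$v_i(i+kd)=(-1)^k$ for $1\leq i\leq d$ and $0\leq k<n/d$. The rows correspond to
$0\leq k<m/d$. Hence $c_i=1$, and the PI degree is $\ell^{\frac{N-d}{2}+1}$.
\end{proof}

\begin{remark}\label{rem}
When $m=1$, the two-case formulae of Theorems~\ref{mainB} and~\ref{mainC} hold
for even $\ell$ too. In this case $\oqgmn_\gamma$ is itself a quantum affine
space on $N+1$ generators, and its matrix has all entries above the diagonal
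equal to $1$. Over any commutative ring, subtracting consecutive equations shows
that a vector in the kernel satisfies $w_{k+1}=-w_k$. The first equation then
forces $w_1=0$ if $N+1$ is even, and holds automatically if $N+1$ is odd. By
Lemma~\ref{lem-DP}, the PI degree is $\ell^{\lfloor(N+1)/2\rfloor}$ for every
$\ell$. So the exponent found for odd $\ell$ is also correct for even $\ell$.
\end{remark}

\end{document}
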